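\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Loss}{\operatorname{Loss}}
\newcommand{\TV}{\operatorname{TV}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\cE}{\ensuremath{\boldsymbol{(\mathcal{E})}}}
\newcommand{\cB}{\ensuremath{\boldsymbol{(\mathcal{B})}}}
\newcommand{\cP}{\ensuremath{\boldsymbol{(\mathcal{P})}}}
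\newcommand{\cR}{\ensuremath{\boldsymbol{(\rho)}}}
\newcommand{\cZ}{\ensuremath{\boldsymbol{(\zeta)}}}

\title{Finite market bounds and second-order efficiency\\
in Walrasian auctions with random supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The paper determines how fast the equilibria of a Walrasian auction with several goods
become efficient when the supply is random.
There are $N$ bidders and $m$ goods, and each bidder wants at most $k$ items.
Valuations may contain complements and may be correlated.
We obtain:
(1) a first-order welfare bound which needs no bound on the values and allows exponentially many goods;
(2) a second-order bound: for fixed $m,k$, bounded values and bids, and a smooth supply of spread $\sigma$,
the \emph{total} expected welfare loss is $O(1/\sigma)$, whatever the number of bidders;
(3) examples showing that neither order can be improved.
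Both bounds hold for all Bayes--Nash and coarse correlated equilibria.
The earlier bound of Cole and Tao gives a total loss of order $N\log(\sigma)/\sigma$.
For binomial supply and minimal Walrasian prices, the second-order bound reduces the relative loss
from $N^{-1/2}\log N$ to $N^{-3/2}$.
For $\sigma\asymp N$ it yields the rate $N^{-2}$ known from double auctions of a single good.
We also show that a seller with a known stock can limit the loss in every equilibrium to $O(\log N)$
by withholding a small random number of units.
\end{abstract}

\noindent\emph{AMS 2020 Subject Classification:} Primary 91B26. Secondary 91A10, 90C31.

\tableofcontents

\section{Introduction}

We study the welfare of the \emph{Walrasian mechanism} under strategic bidding.
A seller offers $m$ goods to $N$ bidders.
A bundle is an element of
\[
  K=\{x\in\Z_+^m\colon |x|_1\le k\},
\]
and a valuation is any function $v\colon K\to\R_+$ with $v(0)=0$.
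Bidder $i$ has a valuation $v_i$ and reports a valuation $b_i$.
For a price vector $p$, the indirect utility and the demand of a valuation $b$ are
\[
  u_b(p)=\max_{x\in K}\{b(x)-p\cdot x\},
  \qquad
  D_b(p)=\argmax_{x\in K}\{b(x)-p\cdot x\}.
\]
After the reports are made, the supply $s\in\R_+^m$ is realized.
The mechanism announces market-clearing prices
\begin{equation}\label{eq:price}
  p\in\argmin_{q\in\R_+^m}\Bigl\{q\cdot s+\sum_{i=1}^N u_{b_i}(q)\Bigr\}
\end{equation}
and serves the reported demands at these prices.
For $m=1$ this is the uniform-price auction.
Truthful reports lead to an efficient allocation, but a bidder can lower the prices by understating her demand.
The question is how much welfare is lost in this way.

\subsection{Classical large market theory}

The game goes back to \citet{Hu72}.
\citet{RP76} showed that, under a continuity condition, the gain from misreporting vanishes in large economies.
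Size alone does not ensure efficiency: with a known supply, there are equilibria which lose a fixed
share of the welfare for all $N$.
\citet{Sw01} proved that uncertainty about supply or demand restores efficiency in the limit for one good.

For double auctions of one good, the speed of convergence is also known.
With $N$ traders, unit demands and independent values, \citet{RSW94} showed that the relative loss is of order $N^{-2}$.
\citet{CS06} obtained $N^{-2+\alpha}$ for every $\alpha>0$ with multi-unit demands and dependent values.
These rates are of \emph{second order}: one trader moves the price by about $1/N$, and the relative loss is
the square of this number.

\subsection{Extensions}

\paragraph{Several goods}
Without any largeness assumption, \citet{BLNP14} showed that the Walrasian mechanism retains a quarter of the
optimal welfare for gross substitutes and bidders who do not overbid.
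The closest work to ours is \citet{CT16}.
They consider gross substitutes and assume that the expected value of an item is at most $\bar v$ and that the conditional
point probabilities of each $s_j$ are at most $1/\sigma$.
Their Theorem~3.1 bounds the expected loss of any equilibrium by a quantity of order
\begin{equation}\label{eq:CT}
  \bar v\,k^2m^3\binom{k+m+1}{m}\,\frac{N\log\sigma}{\sigma}.
\end{equation}
For binomial supply and optimal welfare of order $N$, the relative loss is $O(N^{-1/2}\log N)$.
\citet{FILRS16} obtain the rate $N^{-1/2}$ for simultaneous uniform-price auctions with random participation.

\paragraph{The order of the loss}
These bounds are of \emph{first order}.
They estimate the price impact of one bidder and add the estimates over all $N$ bidders.
To our knowledge, it has remained open whether this is the true order for several goods, or whether the
second-order behavior known for one good persists.
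We show that the answer depends on the supply distribution.
If its logarithmic density is Lipschitz, then the factor $N\log\sigma$ in \eqref{eq:CT} can be removed, and the
resulting order $1/\sigma$ is sharp.
If its density has an edge, then a coarse equilibrium can lose an amount of order $N/\sigma$.

\paragraph{Many goods and unbounded values}
Bound \eqref{eq:CT} is informative only if $m$ is below a small power of $\sigma$ and the optimal welfare is not much smaller than $N\bar v$.
We also give a bound free of both restrictions.

\subsection{Main steps of the analysis}

Write $\SW$ for the welfare of the equilibrium, $\OPT$ for the optimal welfare, and $\Loss=\OPT-\SW$.
The supply enters the convex problem \eqref{eq:price} only through a linear term.
Replacing the demand of one bidder by a fixed bundle is therefore the same as shifting the supply.
The objective is piecewise linear and arbitrary, so all regularity has to come from the law of $s$.

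\paragraph{First-order bound}
Theorem~\ref{T1} gives a multiplicative guarantee for arbitrary valuations, reports and tie-breaking.
For independent $\operatorname{Bin}(n,1/2)$ supplies it reads
\begin{equation}\label{eq:bin1}
  \E\SW\ge\Bigl(1-10k\sqrt{\log(2m)/n}\Bigr)\E\OPT .
\end{equation}

\paragraph{Second-order bound}
Theorem~\ref{T2} is the main result.
For values and reports in $[0,1]$ and a smooth supply of spread $\sigma$, it states
\[
  \E\Loss\le C(m,k)/\sigma
  \qquad\text{for every } N .
\]
The proof compares truthful bidding with an order for a fixed bundle.
The extra price impact of the truthful bid costs at most half of what its flexibility gains (Lemma~\ref{Lorder}).
As the fixed bundle we take the one which the bidder receives in equilibrium at a nearby, resampled supply.
This choice introduces an error for a bounded number of bidders only,
and each such error is controlled by the local variation of the prices, which is of order $1/\sigma$.

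\paragraph{Tools}
Summing the equilibrium inequalities for one fixed deviation is the smoothness method of
\citet{Ro15} and \citet{ST13}, also used by \citet{CT16}.
The injection in Lemma~\ref{Linj} is of the same kind as in the proof of the isolation lemma by \citet{TS15}.
It is a polyhedral counterpart of the change of variables used for objective perturbation by \citet{CMS11};
see \citet{ADS26} for random linear tilts in nonsmooth stochastic optimization.
The resampled supply forms an exchangeable pair in the sense of \citet{St86}.
Lemma~\ref{Lprox} adapts the sensitivity argument of \citet{CGST86} so that the constant does not depend on $N$.
All these tools are proved in Appendix~\ref{Sapp}.

\subsection{Examples}

Section~\ref{Smain} contains the two general bounds and Section~\ref{Ssharp} the matching examples.
Section~\ref{Sex} verifies the conditions for binomial supply, for Laplace shocks, and for a seller who
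randomizes a known stock of indivisible goods.

\section{Welfare of equilibria under random supply}\label{Smain}

\subsection{Basic conditions}

An allocation $\lambda=(\lambda_i)$ assigns to each bidder a probability vector $\lambda_i$ on $K$, with mean bundle
$z_i=\sum_x\lambda_i(x)x$.
For a profile $b=(b_i)$ define
\begin{equation}\label{eq:OPT}
  \OPT(b,s)
  =\max\Bigl\{\sum_{i,x}\lambda_i(x)b_i(x)\colon \sum_i z_i\le s\Bigr\}
  =\min_{p\in\R_+^m}\Bigl\{p\cdot s+\sum_i u_{b_i}(p)\Bigr\}.
\end{equation}
The second equality is linear programming duality.
A \emph{Walrasian equilibrium} is a pair $(p,\lambda)$ of optimal solutions.
Equivalently, each $\lambda_i$ is supported on $D_{b_i}(p)$, and $\sum_i z_i\le s$ with equality for every good of positive price.

Fix a class of admissible reports which contains the true valuations.
A \emph{Walrasian mechanism} is any measurable rule selecting a Walrasian equilibrium for each admissible profile and each supply.
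Bidder $i$ pays $p\cdot z_i$, and we put
\[
  U_i=\sum_x\lambda_i(x)\{v_i(x)-p\cdot x\},
  \qquad
  \SW=\sum_iU_i+p\cdot s,
  \qquad
  \Loss=\OPT(v,s)-\SW .
\]
Let $T_i$ be the utility of bidder $i$ when $b_i$ is replaced by $v_i$.
Then $T_i=u_{v_i}(p^{(i)})$, where $p^{(i)}$ is the price after this replacement.

If the supply is integer and the reports are gross substitutes, with copies of a good treated as distinct items,
then the $\lambda_i$ can be chosen as point masses \citep{KC82}.
In general they represent divisible quantities, or lotteries which clear the market in expectation.
Section~\ref{Sstock} gives an exactly feasible version for indivisible goods.
The benchmark $\OPT(v,s)$ is at least the best integer welfare.

Our only behavioral assumption is the following.
\begin{description}
\item[\cE]
\emph{The random pair of profiles $(v,b)$ is independent of $s$.
For each $i$, it holds $\E\max_xv_i(x)<\infty$ and $\E U_i\ge\E T_i$.}
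\end{description}
It holds in every Bayes--Nash equilibrium, with any correlation between valuations, and in every coarse correlated equilibrium.
Overbidding is allowed.

Integer and continuous supplies are treated together.
Let $\G$ be $\Z$ or $\R$.
Densities, integrals, and the words ``almost every'' refer to the counting measure or the Lebesgue measure on $\G^m$, respectively.
\begin{description}
\item[\cR]
\emph{The supply has a density $\rho$ supported on $\G_+^m$, and $\bar s=\E s$ has positive finite entries.}
\end{description}

\subsection{First-order bound}

Define
\begin{equation}\label{eq:epsgam}
  \varepsilon=1-\int\min_{x\in K+K}\rho(y+x)\,dy,
  \qquad
  \gamma=\E\max_{j\le m}\,(1-s_j/\bar s_j)_+ .
\end{equation}
The first quantity measures the sensitivity of $\rho$ to small shifts.
The second is the expected relative shortfall of the scarcest good.

\begin{theorem}\label{T1}
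Assume \cE\ and \cR.
Then, for any Walrasian mechanism,
\[
  \E\SW\ge(1-\varepsilon-\gamma)\,\E\OPT(v,s).
\]
\end{theorem}

\begin{proof}
We may assume $\varepsilon+\gamma<1$.
On $\G_+^m$ put
\[
  \theta(s)=\min\{1,\min_js_j/\bar s_j\},
  \qquad
  \mu=\theta\rho,
  \qquad
  w(y)=\min_{x\in K+K}\mu(y+x).
\]
The function $\theta$ is nondecreasing and at most one, and $\min_{x\in K+K}\rho(y+x)\le\rho(y)$.
Hence
\begin{equation}\label{eq:massw}
  \int w\ge\int\theta(y)\min_{x\in K+K}\rho(y+x)\,dy\ge\E\theta(s)-\varepsilon=1-\gamma-\varepsilon .
\end{equation}

Fix $(v,b)$, a bidder $i$, and a bundle $x^*\in K$.
Let $Q(y)$ be the set of Walrasian prices of the market without $i$ at supply $y$.
Lemma~\ref{Linj}, applied to the reports $b_i$ and $v_i$, gives two maps $\iota_0,\iota_1$ of $\G_+^m$ into itself.
Each is injective and shifts every point by an element of $K$.
By part (i) of that lemma,
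\[
  q_0(y):=p\bigl(\iota_0(y)\bigr)\in Q(y),
  \qquad
  q_1(y):=p^{(i)}\bigl(\iota_1(y+x^*)\bigr)\in Q(y+x^*).
\]
Here $p(\cdot)$ and $p^{(i)}(\cdot)$ are the prices as functions of the supply.
Both $\mu(\iota_0(y))$ and $\mu(\iota_1(y+x^*))$ are at least $w(y)$.
Since $u_{v_i}\ge0$ and prices are nonnegative, \eqref{eq:change} yields
\[
  \int\rho\,T_i\ge\int w(y)\,u_{v_i}(q_1(y))\,dy,
  \qquad
  \int\mu(s)\,p(s)\cdot x^*\,ds\ge\int w(y)\,q_0(y)\cdot x^*\,dy .
\]
By Lemma~\ref{Linj}(iii), $q_1\cdot x^*\le q_0\cdot x^*$, and thus $u_{v_i}(q_1)+q_0\cdot x^*\ge v_i(x^*)$.
Therefore,
\[
  \int\rho\,T_i+\int\mu(s)\,p(s)\cdot x^*\,ds\ge v_i(x^*)\int w .
\]

Now average over $x^*$ drawn from an optimal allocation for $(v,\bar s)$, and sum over $i$.
The mean bundles add up to at most $\bar s$, and $\theta(s)\bar s\le s$.
In view of \eqref{eq:massw},
\[
  \int\rho\,\Bigl(\sum_iT_i+p\cdot s\Bigr)\ge(1-\varepsilon-\gamma)\OPT(v,\bar s).
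\]
By \cE, the expectation of the left-hand side over $(v,b)$ is at most $\E\SW$.
Finally, $\OPT(v,\cdot)$ is concave, so $\E\OPT(v,\bar s)\ge\E\OPT(v,s)$.
\end{proof}

\subsection{Second-order bound under smooth supply}\label{Ssecond}

We use three further conditions.
Below $e_j$ is the $j$th unit vector, $y_+$ and $y_-$ are the coordinatewise positive and negative parts of $y$,
and $\TV$ is the total variation distance between the laws of two random vectors.

\begin{description}
\item[\cB]
\emph{All admissible reports, and hence all valuations, take values in $[0,1]$.}

\item[\cP]
\emph{Either $\G=\R$, or $\G=\Z$ and the following holds.
For every admissible profile $b$ of $N$ or $N-1$ bidders and every $s\in\Z_+^m$, the vector
$\bigl(\OPT(b,s+e_j)-\OPT(b,s)\bigr)_{j\le m}$ is a Walrasian price, and the mechanism uses this price.}

\item[\cZ]
\emph{There is a random vector $\zeta\in\G^m$ with a positive density $\rho_0$ such that}
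\begin{gather*}
  |\log\rho_0(y)-\log\rho_0(y')|\le\frac{|y-y'|_1}{16k},\qquad y,y'\in\G^m,\\
  \TV(\zeta,\zeta+te_j)\le\beta|t|,\quad t\in\G,\ j\le m,
  \qquad\qquad
  \TV(s,\zeta_+)\le\delta .
\end{gather*}
\end{description}

For continuous supply, \cP\ imposes no restriction.
For integer supply it holds for gross substitutes and the minimal Walrasian prices, that is, for the English auction:
the minimal price of a good equals the welfare added by one more copy of it; see \citet{GS99} and \citet{Mu03}.
In \cZ, one may think of $\zeta$ as the stock minus a random noncompetitive demand.
If its coordinates are independent and unimodal, one can take for $\beta$ the largest value of their densities.
Thus $\beta\asymp1/\sigma$.
The parameter $\delta$ allows for modifying the far tails.

\begin{theorem}\label{T2}
Assume \cE, \cB, \cP, and \cZ.
Then, with an absolute constant $C$,
\[
  \E\Loss\le C\,m^5(2k)^{m+2}\beta+7\delta N .
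\]
\end{theorem}

Before the proof, we extend the market to negative supplies by letting the seller buy missing units at the price one.
For a profile $b$ and $y\in\R^m$ define
\begin{align}
  W(y)&=\min_{p\in[0,1]^m}\Bigl\{p\cdot y+\sum_iu_{b_i}(p)\Bigr\}\label{eq:W}\\
      &=\max\Bigl\{\sum_{i,x}\lambda_i(x)b_i(x)-|d^-|_1\colon
        \sum_iz_i+d^+-d^-=y,\ \ d^\pm\in\R_+^m\Bigr\}.\label{eq:LP}
\end{align}
The function $W$ is concave, and the set $P(y)$ of minimizers in \eqref{eq:W} is its superdifferential.
We write $\nabla W$ for the gradient if $\G=\R$, and for the vector of forward differences
$W(y+e_j)-W(y)$ if $\G=\Z$.

\begin{lemma}\label{Lext}
Assume \cB\ and \cP.
Let $(p,\lambda)$ be the outcome of the mechanism at the supply $y_+$, where $y\in\G^m$.
Put $p^\circ_j=1$ if $y_j<0$, and $p^\circ_j=\min\{p_j,1\}$ otherwise.
Then $p^\circ$ solves \eqref{eq:W}, $\lambda$ is part of a solution of \eqref{eq:LP},
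and the payments at $p^\circ$ and at $p$ coincide.
Moreover, $p^\circ=\nabla W(y)$ for almost every $y$.
In particular, $\nabla W(y)\in P(y)$ almost everywhere, and the same is true in a market of $N-1$ bidders.
\end{lemma}

\begin{proof}
A good of price above one is not demanded, so its supply is zero.
Thus $p^\circ$ differs from $p$ only on goods of zero supply, which nobody receives.
Such a good costs one under $p^\circ$, so every bundle containing it has nonpositive reported surplus.
Hence $\lambda_i$ is supported on $D_{b_i}(p^\circ)$.
With $d^-=y_-$ and $d^+=y_+-\sum_iz_i$, complementary slackness holds.
This proves optimality and also gives $W(y)=\OPT(b,y_+)-|y_-|_1$.

If $\G=\R$, then $P(y)=\{\nabla W(y)\}$ almost everywhere.
If $\G=\Z$, the formula for $W$ and \cP\ show that $\nabla_jW(y)$ equals $1$ for $y_j<0$ and $p_j$ otherwise.
As $\nabla_jW\le1$, this means $p^\circ=\nabla W(y)$.
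The argument applies to $N-1$ bidders without change.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Fix $(v,b)$.
Until the last step, the supply is $\zeta_+$ and expectations are conditional on $(v,b)$.
Let $W$ correspond to the profile $b$, and let $f_i$ be the function \eqref{eq:W} for the market without bidder $i$.
By Lemma~\ref{Lext}, we may evaluate all payoffs at the price $p=\nabla W(\zeta)$.
Define the regret $R_i=u_{v_i}(p)-U_i$.
Using $p$ in the dual problem \eqref{eq:OPT} for $v$ gives
\begin{equation}\label{eq:lossR}
  \Loss\le\sum_iR_i .
\end{equation}

\emph{Step 1. Resampling the supply.}
Let $\xi\in\G^m$ be independent of $\zeta$, with density proportional to $\exp\{-|\xi|_1/(16k)\}$, and set $\tau=\zeta+\xi$.
Given $\tau$, let $\tilde\zeta$ be an independent copy of $\zeta$.
Put $\tilde\xi=\tau-\tilde\zeta$, $\tilde p=\nabla W(\tilde\zeta)$, and $D=|\zeta-\tilde\zeta|_1$.
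The pair $(\tilde\zeta,\tilde\xi)$ has the same law as $(\zeta,\xi)$.

The optimal solutions of \eqref{eq:LP} form a polytope.
At $y=\zeta$, draw a random vertex of this polytope whose mean is the solution given by Lemma~\ref{Lext}.
Then draw bundles $x_i$ from the lotteries of that vertex.
Do the same independently at $\tilde\zeta$, obtaining bundles $\tilde x_i$.
The pairs $(\zeta,(x_i))$ and $(\tilde\zeta,(\tilde x_i))$ are exchangeable, and
$\E U_i=\E\{v_i(x_i)-p\cdot x_i\}$.

\emph{Step 2. Comparison with the order $\tilde x_i$.}
Given $(\tau,\tilde x_i)$, the density of $\zeta$ is proportional to $\rho_0(y)\exp\{-|\tau-y|_1/(16k)\}$.
Its logarithm is Lipschitz with constant $1/(8k)$.
Put $q_i=\nabla f_i(\zeta-\tilde x_i)$.
Lemma~\ref{Lext} for the profile $(v_i,b_{-i})$ and Lemma~\ref{Lorder} yield
\begin{align*}
  2\E T_i&\ge\E\{u_{v_i}(q_i)+v_i(\tilde x_i)-q_i\cdot\tilde x_i\}\\
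  &\ge\E\{u_{v_i}(p)+v_i(\tilde x_i)-p\cdot\tilde x_i\}-2k\,\E|q_i-p|_\infty .
\end{align*}
Exchangeability gives $\E v_i(\tilde x_i)=\E v_i(x_i)$ and
$2\E\,p\cdot(\tilde x_i-x_i)=\E(p-\tilde p)\cdot(\tilde x_i-x_i)$.
Substituting $u_{v_i}(p)=R_i+U_i$, we obtain
\begin{equation}\label{eq:Ri}
  \E R_i\le2\E(T_i-U_i)+\tfrac12\E(p-\tilde p)\cdot(\tilde x_i-x_i)+2k\,\E|q_i-p|_\infty .
\end{equation}
Given $(\zeta,\tilde\zeta)$, the mean of $\sum_ix_i$ is $\zeta-d^++d^-$, and similarly with tildes.
By complementary slackness, with $\mathbf 1$ the vector of ones,
\begin{align*}
  (p-\tilde p)\cdot(\tilde d^+-d^+)&=p\cdot\tilde d^++\tilde p\cdot d^+\ge0,\\
  (p-\tilde p)\cdot(\tilde d^--d^-)&=-(\mathbf 1-p)\cdot\tilde d^--(\mathbf 1-\tilde p)\cdot d^-\le0 .
\end{align*}
Hence $\sum_i\E(p-\tilde p)\cdot(\tilde x_i-x_i)\le\E(p-\tilde p)\cdot(\tilde\zeta-\zeta)$.
Summing \eqref{eq:Ri} and using \eqref{eq:lossR},
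\begin{equation}\label{eq:Delta}
  \E\Loss\le2\sum_i\E(T_i-U_i)+\E\Delta,
  \qquad
  \Delta:=\frac D2\,|p-\tilde p|_\infty+2k\sum_i|q_i-p|_\infty .
\end{equation}

\emph{Step 3. Few terms of the last sum are nonzero.}
Let $\Gamma=m(2k)^{m-1}$, and consider the nonnegative functions
\[
  H_i(y)=W(y)-f_i(y-\tilde x_i)-b_i(\tilde x_i).
\]
Apply Lemma~\ref{Lprox} at the $m+1$ points $\zeta,\zeta+e_1,\dots,\zeta+e_m$.
For all but at most
\begin{equation}\label{eq:count}
  (m+1)\{\Gamma(D+1)+2m\}
\end{equation}
bidders, $H_i$ vanishes at all of them.
For such a bidder, $p-q_i=\nabla H_i(\zeta)=0$ almost surely.
This is immediate for $\G=\Z$.
For $\G=\R$, it holds because $\zeta$ minimizes $H_i$, while $W$ and the finitely many functions
$f_i(\cdot-x)$, $x\in K$, are almost surely differentiable at $\zeta$.

\emph{Step 4. Each term is small.}
By Lemma~\ref{Linj}(i), $q_i\in P(\zeta-\tilde x_i+x)$ for any $x\in D_{b_i}(q_i)$.
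So $p$, $\tilde p$, and all the $q_i$ are prices of the full market at supplies within $\ell_1$-distance $D+2k$
of $\zeta$, and also of $\tilde\zeta$.
Let $\omega(y,L)$ be the local oscillation of the prices defined in \eqref{eq:omega}, and put
$L=2|\xi|_1+2k$ and $\tilde L=2|\tilde\xi|_1+2k$.

Suppose $|\xi|_1\ge|\tilde\xi|_1$.
Then $D+2k\le L$, and \eqref{eq:count} is at most $4m\Gamma L$ because $\Gamma\ge m$ and $L\ge2$.
Thus $\Delta\le9km\Gamma L\,\omega(\zeta,L)$.
In the opposite case the same bound holds with $(\tilde\zeta,\tilde L)$.
Since $L$ is independent of $\zeta$, Lemma~\ref{Losc} gives
\[
  \E\Delta\le18km\Gamma\,\E\{L\,\omega(\zeta,L)\}\le288\,km^2\Gamma\beta\,\E L^2 .
\]
For both choices of $\G$ we have $\E\xi_j^2\le2(16k)^2$, so $\E L^2\le4104\,k^2m^2$.
Therefore, $\E\Delta\le Cm^5(2k)^{m+2}\beta$.

\emph{Step 5. Return to the true supply.}
By \cB, $\Loss\in[0,N]$, $T_i\in[0,1]$, and $U_i\in[-1,1]$.
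Replacing $\zeta_+$ by $s$ in \eqref{eq:Delta} therefore costs at most $\delta N+2\cdot3\delta N$.
It remains to average over $(v,b)$ and to use \cE.
\end{proof}

\begin{remark}
Suppose that \cE\ holds only in the form $\E U_i\ge\E T_i-\eta_i$, as for bidders who learn with average regret $\eta_i$.
The same proofs give Theorem~\ref{T1} with the additional error $\sum_i\eta_i$, and Theorem~\ref{T2} with $2\sum_i\eta_i$.
\end{remark}

\subsection{Range of the bounds and the number of goods}

The two theorems cover different regimes.
For supplies of order $n$ with fluctuations of order $\sqrt n$, Theorem~\ref{T1} is informative as soon as $k^2\log(2m)\ll n$.
Theorem~\ref{T2} has the right order for fixed $m$ and $k$, but its constant is exponential in $m$.
This factor comes only from Lemma~\ref{Lprox}, and we do not know whether it is needed.

Both theorems use the regularity of the supply density.
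The bound \eqref{eq:CT} uses only an upper bound on this density, so it also covers irregular distributions for which our bounds say nothing.
In contrast to \eqref{eq:CT} and Theorem~\ref{T1}, Theorem~\ref{T2} requires a common bound on values and reports.

\section{Sharpness of the bounds}\label{Ssharp}

Both examples have one good and continuous supply.
All reports with values in $[0,1]$ are admissible.

\subsection{Smooth supply}

The equilibrium below is of the type found by \citet{FH93} for electricity auctions.

\begin{proposition}\label{Plow1}
Let $m=k=1$, $N=2$, and $\sigma\ge16$.
There are a supply satisfying \cZ\ with $\beta=1/(2\sigma+2)$ and $\delta=0$, a Walrasian mechanism,
and a mixed Nash equilibrium under complete information with $\E\Loss\ge c\beta$.
Here $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $\rho_0(y)=\beta\exp\{-\operatorname{dist}(y,[0,2])/\sigma\}$ and $s=\zeta_+$.
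The mechanism serves zero bids before it leaves anything unsold.
For $s\in(0,1)$, the higher bidder receives the quantity $s$ at her own bid.
For $s\in(1,2)$, she receives one unit, the other bidder receives $s-1$, and the price is the lower bid.
Other supplies give payoffs which do not depend on the bids.

Consider a bidder with value $a$ who bids $t$ against a random bid $t'$.
In the absence of ties, her payoff is a constant plus
\begin{equation}\label{eq:payoff}
  \beta\Bigl\{\frac{a-t}{2}+\E\,(a-t')\,\mathbf 1(t'<t)\Bigr\}.
\end{equation}
Let the values be $1$ and $1/2$, and put $\bar t=(1-e^{-2})/2$.
The first bidder draws her bid from the density $1/(1-2t)$ on $(0,\bar t)$, which has mass one.
The second uses the density $1/(2-2t)$ on $(0,\bar t)$ and bids zero with the remaining probability.
By \eqref{eq:payoff}, both payoffs are constant on $(0,\bar t\,]$ and decrease beyond $\bar t$.
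The bid zero gives the same payoff to the second bidder and no more to the first.
Hence this is an equilibrium.

The second bidder outbids the first with a positive probability which does not depend on $\sigma$.
On this event the expected loss is $\frac\beta2\int_0^2\min\{s,2-s\}\,ds=\beta/2$.
\end{proof}

\subsection{Supply with an edge}

\begin{proposition}\label{Plow2}
Let $m=1$, $k=2$, and $N=2n+2$ with $n$ divisible by four.
Let $s$ be uniform on $(n+1-\sigma,n+1)$, where $24\le\sigma\le n/4$.
For any Walrasian mechanism, there is a law of $(v,b)$ under which no bidder gains from any report depending only on her own valuation, and
\[
  \E\Loss\ge\frac{n}{250\,\sigma},
  \qquad
  \E\OPT(v,s)\le\frac{n+1}2 .
\]
\end{proposition}

\begin{proof}
Write a valuation as the pair of its values for one and for two units.
There are $n$ main bidders and $n+2$ auxiliary bidders.
A main bidder is either active, with valuation $(1/2,4/5)$, or has valuation zero.
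Put $\kappa=1/(50\sigma)$ and draw one of three scenarios.
Unspecified valuations and reports are zero.
\begin{enumerate}
\item[I.] With probability $(1-\kappa)/5$, all main bidders are active and report $(1/2,1/2)$.
\item[II.] With probability $4(1-\kappa)/5$, a uniformly chosen quarter of the main bidders is active.
The auxiliary bidders have the valuation $(1/4,1/4)$.
Everybody is truthful.
\item[III.] With probability $\kappa$, all main bidders are active and report zero, while $n/2$ auxiliary bidders report $(1,1)$.
\end{enumerate}
In scenario II the price is $1/4$, whatever one bidder reports, so truthful bidding is optimal there.
In scenario III the price is zero.
A bidder with valuation zero never pays and cannot gain.
It remains to consider an active main bidder who uses a fixed report $b'$.
She is active in scenario I with probability $(1-\kappa)/5$, and the same holds for scenario II.

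In scenario I her prescribed report earns zero for $s<n$ and at least $1/2$ for $s>n$.
Its expected payoff is thus at least $1/(2\sigma)$.
After any deviation her payoff is nonpositive whenever the price is at least $1/2$, and in particular for $s<n-1$.

If $2\notin D_{b'}(1/4)$, she loses at least $3/10-1/4=1/20\ge1.2/\sigma$ in scenario II.
She gains at most $(2\cdot0.8-0.5)/\sigma=1.1/\sigma$ in scenario I.

If $2\in D_{b'}(1/4)$, she demands two units at every price below $1/4$.
Hence the price in scenario I is at least $1/4$.
Whenever it is below $1/2$, her mean quantity is at most $z=s-n+1$.
Her payoff is then at most $z/4$ for $z\le1$, and at most $1/4+(z-1)/20$ for $1\le z\le2$.
Integration bounds her expected payoff by $0.4/\sigma$.

In both cases, her gains in scenarios I and II add up to at most $-0.1/\sigma$.
She gains at most $4/5$ in scenario III.
Her total gain is at most $-(1-\kappa)\kappa+4\kappa/5\le0$.

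In scenario III the auxiliary bidders take at least $n/2$ units.
So $\SW\le(s-n/2)/2$, while $\OPT(v,s)\ge(s-1)/2$.
The loss there is at least $n/5$, which gives the first bound.
The second holds because no unit is worth more than $1/2$.
\end{proof}

In this example $\varepsilon=4/\sigma$ and $\gamma\le\sigma/n$.
For $\sigma\le\sqrt n$, Theorem~\ref{T1} is therefore sharp up to a constant factor.
Also $\TV(s,s+t)\le|t|/\sigma$, so the Lipschitz condition in \cZ\ cannot be dropped from Theorem~\ref{T2}.
The example is a coarse equilibrium in which the reports are correlated with the scenario.
We do not claim the same loss for Bayes--Nash equilibria.

\section{Examples of supply models}\label{Sex}

\subsection{Binomial supply}

Let the $s_j$ be independent $\operatorname{Bin}(n,1/2)$.
With $n=N$, this is the example of \citet{CT16}.

\begin{corollary}
Under \cE, bound \eqref{eq:bin1} holds.
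If also \cB\ and \cP\ hold with $\G=\Z$, then
\[
  \E\Loss\le C_1\bigl(n^{-1/2}+Ne^{-c_1n}\bigr),
\]
where $C_1,c_1>0$ depend only on $m$ and $k$.
In particular, if $n=N$ and $\E\OPT(v,s)$ is of order $N$, the relative loss is $O(N^{-3/2})$.
\end{corollary}

\begin{proof}
Let $\rho(y)>0$, $x\in K+K$, and $M(y)=\max_j(y_j-n/2)_+$.
The ratio $\rho(y+x)/\rho(y)$ is a product of at most $2k$ factors $(n-t)_+/(t+1)$ with $t\le n/2+M(y)+2k-1$.
Each factor is at least $1-4(M(y)+2k)/n$.
Hence $\varepsilon\le8k(\E M(s)+2k)/n$.
The sub-Gaussian maximal inequality gives $\E M(s)\le\sqrt{n\log(2m)/2}$ and, by symmetry, $\gamma\le\sqrt{2\log(2m)/n}$.
With $a=k\sqrt{\log(2m)/n}$, we get $\varepsilon+\gamma\le7.1a+24a^2$.
This is at most $10a$ for $a\le1/10$, and \eqref{eq:bin1} is trivial for larger $a$.

For the second claim we may assume $n$ large, since $\Loss\le N$.
Put $\alpha=1/(16k)$.
On the interval $|t-n/2|\le\alpha n/8$, the ratios of consecutive binomial probabilities lie in $[e^{-\alpha},e^{\alpha}]$.
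Continue these probabilities to all of $\Z$ by geometric tails with ratio $e^{-\alpha}$, normalize, and let $\rho_0$ be the product density.
By Hoeffding's inequality, the added and the removed masses are exponentially small in $n$, and so is $\delta$.
The marginals are unimodal, hence $\beta=O(n^{-1/2})$.
Theorem~\ref{T2} applies.
\end{proof}

\subsection{Laplace shocks}

Let $s=\zeta_+$, where the $\zeta_j$ are independent Laplace variables with arbitrary centers and scale $\sigma\ge16k$.
Then \cZ\ holds with $\beta=1/(2\sigma)$ and $\delta=0$.

\begin{corollary}
Under \cE\ and \cB, every Walrasian mechanism satisfies
\[
  \E\Loss\le Cm^5(2k)^{m+2}/\sigma .
\]
In particular, if $m,k$ are fixed and both $\sigma$ and $\E\OPT(v,s)$ are of order $N$, the relative loss is $O(N^{-2})$.
\end{corollary}

The scale need not grow for the market to become efficient.
Already for $\sigma=16k$, the total loss is bounded uniformly in $N$.

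\subsection{Known stock and indivisible goods}\label{Sstock}

Suppose the seller owns a commonly known stock $S\in\Z_+^m$ of indivisible items.
Without noise the loss can be of order $N$ \citep{Sw01}.
Consider the following rule.
After collecting the reports, the seller draws independent centered Laplace variables $\eta_j$ of scale $16k$ and sets
\[
  \zeta_j=S_j-mk-16k\log(mN)+\eta_j,
  \qquad
  s_j=\bigl(\min\{\zeta_j,\,S_j-mk\}\bigr)_+ .
\]
She computes a Walrasian equilibrium for $s$ in which $\lambda$ is a vertex of the program \eqref{eq:OPT}.
Each bidder receives a bundle drawn from $\lambda_i$ and pays its price.

\begin{corollary}
This rule never allocates more than $S$.
Under \cE\ and \cB,
\[
  \E\SW\ge\E\OPT(v,S)-16km\log N-C_2,
\]
where $C_2$ depends only on $m$ and $k$.
\end{corollary}

\begin{proof}
At a vertex, at most $m$ lotteries are not point masses.
So the draws use at most $s_j+mk\le S_j$ units of good $j$ if $s_j>0$, and none if $s_j=0$.
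Condition \cZ\ holds with $\G=\R$, $\beta=1/(32k)$, and $\delta\le1/(2N)$.
Theorem~\ref{T2} bounds $\E\OPT(v,s)-\E\SW$ by a constant.
Finally, $\OPT(v,\cdot)$ is $1$-Lipschitz in the $\ell_1$-norm by \eqref{eq:W}, and
$\E|S-s|_1\le m\{mk+16k\log(mN)+16k\}$.
\end{proof}

\appendix

\section{Linearly perturbed price problems}\label{Sapp}

\subsection{Adding one bidder}

Let $(\Pi,Y)$ be either $(\R_+^m,\G_+^m)$ or $([0,1]^m,\G^m)$.
Let $F$ be the sum of the indirect utilities of all bidders but one, and let $b$ be the report of the remaining bidder.
For $y\in Y$ define the nonempty sets
\[
  Q(y)=\argmin_{p\in\Pi}\{p\cdot y+F(p)\},
  \qquad
  Q_b(y)=\argmin_{p\in\Pi}\{p\cdot y+F(p)+u_b(p)\}.
\]

\begin{lemma}\label{Linj}
\emph{(i)} If $q\in Q(y)$ and $x\in D_b(q)$, then
\[
  q\in Q_b(y+x)=\{p\in Q(y)\colon x\in D_b(p)\}.
\]
\emph{(ii)} Let $q(y)\in Q(y)$ be a measurable selection, and let $x(y)$ be the lexicographically largest element of $D_b(q(y))$.
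Then $\iota(y)=y+x(y)$ is injective on $Y$, and for any measurable $g\ge0$
\begin{equation}\label{eq:change}
  \int_Yg(\iota(y))\,dy\le\int_Yg(s)\,ds .
\end{equation}
\emph{(iii)} If $q_0\in Q(y_0)$ and $q_1\in Q(y_1)$, then $(q_1-q_0)\cdot(y_1-y_0)\le0$.
\end{lemma}

\begin{proof}
The objective defining $Q_b(y+x)$ is
\[
  \{p\cdot y+F(p)\}+\{p\cdot x+u_b(p)\}.
\]
The first term is minimal exactly on $Q(y)$.
The second is at least $b(x)$, with equality exactly when $x\in D_b(p)$.
Both minima are attained at $q$, which proves (i).

Suppose $\iota(y)=\iota(y')=s$.
By (i), both $q(y)$ and $q(y')$ lie in $Q_b(s)$, and then $x(y')\in D_b(q(y))$ and $x(y)\in D_b(q(y'))$.
Lexicographic maximality gives $x(y)=x(y')$, hence $y=y'$.
The map $\iota$ is a translation on each of the finitely many sets $\{y\colon x(y)=x\}$, and their images are disjoint.
This proves \eqref{eq:change}.

For (iii), add the inequalities expressing the optimality of $q_0$ at $y_0$ and of $q_1$ at $y_1$.
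\end{proof}

\subsection{A truthful bid and a fixed order}

In the rest of the appendix we assume \cB\ and \cP\ and use the notation of Section~\ref{Ssecond}.
Let $f$ be the function \eqref{eq:W} for the market without a given bidder.
Let $W_v$ be the same function when she is added with the report $v$.

\begin{lemma}\label{Lorder}
Let $\mu$ be a positive probability density on $\G^m$ whose logarithm is Lipschitz with constant $a=1/(8k)$ in the $\ell_1$-norm.
Fix $x_0\in K$ and put $q(y)=\nabla f(y-x_0)$.
Then
\[
  2\int\mu\,u_v(\nabla W_v)\ge\int\mu\,\{u_v(q)+v(x_0)-q\cdot x_0\}.
\]
\end{lemma}

\begin{proof}
Define $r(p)=u_v(p)-v(x_0)+p\cdot x_0\ge0$.
Then
\begin{equation}\label{eq:split}
  u_v(\nabla W_v)=\{v(x_0)-q\cdot x_0\}+r(\nabla W_v)-(\nabla W_v-q)\cdot x_0 .
\end{equation}
We compare the last two terms with $r(q)$.

Apply Lemma~\ref{Linj} with $b=v$ and the selection $\nabla f$, extended measurably to the null set where it is undefined.
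For almost every $y$,
\[
  \nabla f(y)\in Q_v(\iota(y))\subseteq Q(y).
\]
This implies $\nabla W_v(\iota(y))=\nabla f(y)$.
Indeed, for $\G=\R$ the set $Q(y)$ is a singleton.
For $\G=\Z$, every supergradient dominates the vector of forward differences.
So $\nabla f(y)$ is the least element of $Q(y)$, and $\nabla W_v(\iota(y))$ is the least element of $Q_v(\iota(y))$.
Since $|x(y)-x_0|_1\le2k$, inequality \eqref{eq:change} gives
\begin{equation}\label{eq:gain}
  \int\mu\,r(\nabla W_v)\ge\int\mu(y+x(y))\,r(\nabla f(y))\,dy
  \ge e^{-2ka}\int\mu\,r(q)\ge\frac34\int\mu\,r(q).
\end{equation}

Next put $M(y)=W_v(y)-f(y-x_0)-v(x_0)$, so that $\nabla M=\nabla W_v-q$.
The representation
\[
  W_v(y)-v(x_0)=\min_{p\in[0,1]^m}\{p\cdot(y-x_0)+F(p)+r(p)\}
\]
shows that $0\le M\le r(q)\le1+k$.
For $t>0$ in $\G$,
\[
  \int\mu(y)\,\frac{M(y+te_j)-M(y)}t\,dy
  =\int M(y)\,\frac{\mu(y-te_j)-\mu(y)}t\,dy
  \le\frac{e^{at}-1}t\int\mu M .
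\]
Take $t=1$ if $\G=\Z$.
If $\G=\R$, let $t\to0$, which is justified because $M$ is Lipschitz.
In both cases $\int\mu\,\nabla_jM\le2a\int\mu\,r(q)$.
As $x_0\ge0$ and $|x_0|_1\le k$,
\begin{equation}\label{eq:cost}
  \int\mu\,(\nabla W_v-q)\cdot x_0\le\frac14\int\mu\,r(q).
\end{equation}
By \eqref{eq:split}, \eqref{eq:gain}, and \eqref{eq:cost},
$\int\mu\,u_v(\nabla W_v)\ge\int\mu\,\{v(x_0)-q\cdot x_0+r(q)/2\}$.
This is the claim.
\end{proof}

\subsection{Sensitivity of the allocation}

Program \eqref{eq:LP} has $N+m$ equality constraints, so a vertex has at most $N+m$ positive coordinates.
Every bidder accounts for at least one of them.
Hence at most $m$ of the lotteries at a vertex are not point masses.

\begin{lemma}\label{Lprox}
Let $\tilde\pi=(\tilde\lambda,\tilde d^+,\tilde d^-)$ be an optimal vertex of \eqref{eq:LP} at $\tilde y$,
and let $\tilde x_i$ lie in the support of $\tilde\lambda_i$.
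Put $\Gamma=m(2k)^{m-1}$.
For any $y\in\R^m$, all but at most $\Gamma|y-\tilde y|_1+2m$ bidders satisfy
\begin{equation}\label{eq:attain}
  W(y)=f_i(y-\tilde x_i)+b_i(\tilde x_i).
\end{equation}
\end{lemma}

\begin{proof}
Among the optimal solutions at $y$, choose $\pi=(\lambda,d^+,d^-)$ closest to $\tilde\pi$ in the $\ell_1$-norm.
Write $\pi-\tilde\pi=\sum_lc_lg_l$ with $c_l>0$.
Here each move $g_l$ either transfers unit mass of one bidder from one bundle to another, or changes one coordinate of $d^\pm$ by $\pm1$.
The moves are chosen so that all their nonzero coordinates have the same signs as those of $\pi-\tilde\pi$.
The move $g_l$ changes the left-hand side of the supply constraint by an integer vector $h_l$ with $|h_l|_1\le2k$, and
$\sum_lc_lh_l=y-\tilde y$.

No nontrivial nonnegative combination of the $h_l$ vanishes.
Otherwise, take $\sum_lc_l'h_l=0$ with $0\le c_l'\le c_l$, not all zero, and put $g=\sum_lc_l'g_l\ne0$.
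Then $\pi-g$ is feasible at $y$ and $\tilde\pi+g$ is feasible at $\tilde y$.
Optimality of $\pi$ and $\tilde\pi$ forces $g$ to leave the objective unchanged.
So $\pi-g$ is optimal and closer to $\tilde\pi$, a contradiction.

By separation, the polyhedron $\{a\in\R^m\colon a\cdot h_l\ge1\text{ for all }l\}$ is nonempty.
Intersect it with a closed orthant that it meets, and take a vertex $a$ of the intersection.
This vertex solves a nonsingular $m\times m$ integer system whose rows have $\ell_1$-norm at most $2k$ and whose right-hand sides are $0$ or $1$.
Cramer's rule and Hadamard's inequality give $|a|_\infty\le\Gamma$.
Consequently,
\[
  \sum_lc_l\le a\cdot(y-\tilde y)\le\Gamma|y-\tilde y|_1 .
\]

Let $I$ be the set of bidders for whom $\tilde\lambda_i$ is a point mass.
It omits at most $m$ bidders.
The affine function $\sum_{i\in I}\{1-\lambda_i(\tilde x_i)\}$ is at most $\sum_lc_l$ at $\pi$.
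Minimize it over the optimal solutions at $y$.
The minimum is attained at a vertex, where at most $m$ lotteries are not point masses.
Every other bidder in $I$ either receives $\tilde x_i$ or contributes one to the sum.
Thus all but $\Gamma|y-\tilde y|_1+2m$ bidders receive $\tilde x_i$ at this vertex.
For them the inequality $\le$ in \eqref{eq:attain} follows by removing $i$ from the solution.
The opposite inequality always holds.
\end{proof}

\subsection{Local oscillation of the prices}

For $L>0$ define
\begin{equation}\label{eq:omega}
  \omega(y,L)=\sup\bigl\{|p-p'|_\infty\colon p\in P(y+z),\ p'\in P(y+z'),\ |z|_1,|z'|_1\le L\bigr\}.
\end{equation}

\begin{lemma}\label{Losc}
Under \cZ, it holds $\E\,\omega(\zeta,L)\le16mL\beta$ for every positive $L\in\G$.
\end{lemma}

\begin{proof}
For almost every $y$, the vectors $\nabla W(y)$ and $\nabla W(y\pm2Le_j)$ are supergradients of $W$ at the respective points.
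Put
\[
  J_j(y)=\nabla_jW(y-2Le_j)-\nabla_jW(y+2Le_j)\ge0,
  \qquad
  J=\max_jJ_j(y).
\]
The function $h(z)=W(y)+\nabla W(y)\cdot z-W(y+z)$ is convex and nonnegative.
Concavity of $W$ along the $j$th axis gives $h(\pm2Le_j)\le2LJ_j(y)$.
Hence $h\le2LJ$ on the $\ell_1$-ball of radius $2L$.

If $|z|_1\le L$ and $p\in P(y+z)$, then $\nabla W(y)-p$ is a subgradient of $h$ at $z$.
Therefore,
\[
  \pm L\,(\nabla_jW(y)-p_j)\le h(z\pm Le_j)-h(z)\le2LJ .
\]
It follows that $\omega(y,L)\le4\sum_jJ_j(y)$.
Since $\nabla_jW$ takes values in $[0,1]$, we have
$\E J_j(\zeta)\le\TV(\zeta-2Le_j,\zeta+2Le_j)\le4L\beta$, and the claim follows.
\end{proof}

\end{document}
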